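# General Completeness Results for Monadic Logics on Finite Structures of Bounded Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of axiomatizing monadic second-order logic, monadic transitive closure logic and monadic least fixed point logic over classes of finite structures. Gheerbrant and ten Cate solved it for sibling-ordered trees and left open the case of bounded treewidth. For each of the three logics and each $k$, we give an explicit complete axiomatization of the finite structures of treewidth at most $k$. We then go beyond treewidth. In a binary signature, every definable class of bounded clique-width is axiomatized by its defining sentence, Tarski's finiteness principle, and one sentence about cuts. For hereditary classes, no axiom about width is needed. In monadic second-order logic with parity the condition is exact: a definable hereditary class of finite graphs is either axiomatized in this way or not recursively axiomatizable at all. The main tool adapts an idea of Ding and Li from propositionally quantified modal logic: a set quantifier counts duplicates only up to a threshold, so its witnesses can be chosen to treat all but finitely many duplicates alike.

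## 1 Introduction

Monadic second-order logic ($\mathsf{MSO}$) extends first-order logic with quantifiers over sets. It can say of a graph that some set of vertices contains exactly one end of every edge, or that the graph has no $K_4$ minor. Two familiar fragments use set quantifiers only to form transitive closures ($\mathsf{TC}$) or least fixed points ($\mathsf{LFP}$). To prove such a statement for a class of finite graphs, one usually defines some sets and considers a minimal counterexample. It is natural to ask when these two principles prove everything that is true.

By Trakhtenbrot's theorem, no effective calculus is complete for all finite structures. The usual calculi are complete for *Henkin structures*, where set quantifiers range over a family of admissible sets that contains the definable ones. Completeness for an intended class therefore amounts to replacing a Henkin structure by an intended one without changing the truth of a given sentence. Doets [8] developed this method for the monadic $\Pi^1_1$ theories of orders and trees. Riba [14] used Henkin structures to reprove Siefkes' completeness theorem for $\mathsf{MSO}$ on $\omega$ [17], and Das and Riba [6] axiomatized the infinite tree by formalizing automata.

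The closest earlier work is by Gheerbrant and ten Cate [11], who axiomatized all three logics on finite sibling-ordered trees. They propose finite structures of bounded treewidth as the next case, and note that this calls for a counterpart of their induction scheme. The theories in question are decidable [3], so the problem is to find intelligible axioms for them. To our knowledge, none have been given. Their proof relies on two features that are now missing. A tree comes with its own decomposition. Its sibling order also allows subtrees to be attached one at a time, whereas $\mathsf{TC}$ and $\mathsf{LFP}$ cannot order the components of a graph.

We solve this problem and a more general one.

- One induction scheme $\mathtt{Ind}_k$ axiomatizes $\mathsf{TC}$ and $\mathsf{LFP}$ on the finite structures of treewidth at most $k$. For $\mathsf{MSO}$ it is insufficient, but it becomes complete with Tarski's finiteness principle $\mathtt{Fin}$ (Theorem 5.1).
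- In a binary signature, if the finite models of $\theta$ have bounded clique-width, then $\theta$, $\mathtt{Fin}$ and one further sentence axiomatize them, in each of the three logics (Theorem 6.3).
- If these models are closed under induced substructures, the axioms need not mention width (Theorem 6.8). For example, $\mathtt{Fin}$ and "this is a graph with no $H$ minor" form a complete axiomatization in $\mathsf{MSO}$ exactly when $H$ is planar.

Our starting point is the work of Ding and Li [7] on propositionally quantified modal logics, which builds on Fritz's notion of diversity [10]. They show that when the worlds of a frame fall into finitely many classes of duplicates, a formula sees the sizes of sets within each class only up to a threshold. A witness for a quantifier can then be traded for one that is finite or cofinite on each of finitely many admissible sets, and such a witness is itself admissible. We apply this argument with whole substructures in the role of worlds, and it takes the place of the sibling order. The new difficulty is that a subset has to be chosen inside each substructure. We show that a least witness takes one of finitely many definable forms there, so no choice principle is needed.

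Section 2 sets up the logics, and Section 3 proves a composition lemma. Section 4 contains the argument about duplicates. Sections 5 and 6 treat treewidth and clique-width, and Section 7 lists some remaining questions.

## 2 Preliminaries

**Definition 2.1.** Signatures are finite and relational. Formulas of $\mathsf{MSO}$ are built from $\top$, $\bot$, $R\bar x$, $x=y$ and $Xx$ by Boolean connectives and quantifiers over elements and sets. The *rank* of a formula is its nesting depth of quantifiers of both sorts. The fragments $\mathsf{TC}$ and $\mathsf{LFP}$ allow set quantifiers only in the respective forms

$$[\mathrm{TC}_{x,y}\varphi](u,v):=\forall X\,\big(Xu\land\forall x\forall y\,(Xx\land\varphi\to Xy)\to Xv\big),$$

$$[\mathrm{LFP}_{X,x}\varphi](u):=\forall X\,\big(\forall x\,(\varphi\to Xx)\to Xu\big).$$

In the first form $X$ is not free in $\varphi$, and in the second it occurs only positively in $\varphi$. All three logics allow free set variables.

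Throughout, $\Lambda$ is one of these logics. A transitive closure can be written as a least fixed point, so it is available in all three.

**Definition 2.2.** A *general structure* $\mathbf M$ is a structure with universe $M$, together with a field of subsets of $M$, called *admissible*, over which the set variables range. *Definable* means definable in $\Lambda$ with elements and admissible sets as parameters. We call $\mathbf M$ a *Henkin structure* if every definable set is admissible. It *validates* a formula if the formula is true under every assignment.

In a finite structure all subsets are taken to be admissible. We allow empty structures as building blocks, but soundness and completeness refer to nonempty ones.

**Definition 2.3.** Let $\Gamma$ be a set of $\Lambda$-formulas. The calculus $\Lambda+\Gamma$ consists of first-order logic with equality, all substitution instances of members of $\Gamma$, and the following, whenever $\forall X\psi$ belongs to $\Lambda$:

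- the axioms $\forall X\psi\to\psi[\chi/X]$, for $\chi\in\Lambda$;
- from $\xi\to\psi$ infer $\xi\to\forall X\psi$, provided $X$ is not free in $\xi$.

**Fact 2.4** (Henkin completeness; see [11]). A formula is derivable in $\Lambda+\Gamma$ iff it is valid in every nonempty Henkin structure that validates $\Gamma$.

We recall the construction. If $\varphi$ is not derivable, extend $\{\lnot\varphi\}$ to a maximal consistent set $\Sigma$ with variables as witnesses for both sorts of quantifier. The elements are the element variables modulo equality in $\Sigma$, and the admissible sets are the sets $\{y:\chi(y)\in\Sigma\}$. By induction on $\psi$, for all substitutions $\sigma$ at once, $\psi$ is true under the assignment given by $\sigma$ iff $\sigma(\psi)\in\Sigma$. So the structure is Henkin, validates $\Gamma$ and refutes $\varphi$.

Our finiteness principle is Tarski's definition of a finite set [18], written as a scheme.

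**Definition 2.5.** $\mathtt{Fin}$ is the scheme

$$\exists\bar z\,\varphi(\bar z)\to\exists\bar z\,\Big(\varphi(\bar z)\land\lnot\exists\bar z'\big(\varphi(\bar z')\land\{x:\chi(x,\bar z')\}\subsetneq\{x:\chi(x,\bar z)\}\big)\Big).$$

Here $\bar z$ consists of element variables, and for $\mathsf{MSO}$ it may also contain set variables. Further parameters are allowed.

Thus every nonempty definable family of sets has a minimal member. Taking complements, it also has a maximal member. A nonempty finite union of definable families has a minimal member too: start from any member, and descend to a minimal member of each family in turn whenever that family has a member contained in the current set.

We say that $\mathbf N$ is *defined in* a Henkin structure $\mathbf M$ if its universe $N$ is admissible in $\mathbf M$, its relations are definable in $\mathbf M$, and its admissible sets are the admissible subsets of $N$. Formulas about $\mathbf N$ translate into $\Lambda$-formulas about $\mathbf M$, uniformly in the parameters, by inserting the definitions and relativizing the quantifiers and operators to $N$. Hence $\mathbf N$ is a Henkin structure, and it inherits $\mathtt{Fin}$ from $\mathbf M$.

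**Notation.** For admissible $U$, we write $\mathbf M[U]$ for the induced substructure. For a signature $\tau$, the signature $\tau_j$ has a symbol for each $R\in\tau$ and each way of filling a proper, possibly empty, subset of the argument places of $R$ with numbers from $1,\dots,j$. If $s_1,\dots,s_j\notin U$, then $\mathbf M[U|\bar s]$ is the $\tau_j$-structure on $U$ obtained by reading $i$ as $s_i$. It is defined in $\mathbf M$.

## 3 Composition for Henkin structures

Gheerbrant and ten Cate [11] use games to prove Feferman–Vaught theorems [9] for Henkin structures. We need a syntactic version that keeps track of witnesses, and for this we slightly enlarge the syntax.

**Definition 3.1.** The *$X$-clauses* with *body* $\varphi$ are as follows.

- For $\mathsf{TC}$, where $X$ is not free in $\varphi$: the *rules* $\forall x(\varphi\to Xx)$ and $\forall x\forall y(Xx\land\varphi\to Xy)$, and the *constraints* $\forall x\lnot(Xx\land\varphi)$ and $\lnot\varphi$.
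- For $\mathsf{LFP}$, where $X$ occurs only positively in $\varphi$: the *rule* $\forall x(\varphi\to Xx)$ and the *constraint* $\lnot\varphi$.

For these two logics, $\Lambda^+$ is the closure of the atoms under Boolean connectives, element quantifiers, and the formation of $\exists X\psi$, where $\psi$ is a conjunction of $X$-clauses with bodies in $\Lambda^+$. We put $\mathsf{MSO}^+=\mathsf{MSO}$.

Every $\Lambda$-formula is easily rewritten in $\Lambda^+$. Over Henkin structures the converse also holds.

**Lemma 3.2.** Let $\Lambda$ be $\mathsf{TC}$ or $\mathsf{LFP}$. Over Henkin structures:

1. Every $\Lambda^+$-formula is equivalent to a $\Lambda$-formula.
2. For each conjunction $\psi$ of $X$-clauses, a $\Lambda$-formula defines the least admissible set satisfying the rules of $\psi$. If $\exists X\psi$ holds, this set is its least witness.

*Proof.* By induction, assume that the bodies are in $\Lambda$. For $\mathsf{TC}$, take the points reachable by the rules of the second kind from the points required by those of the first kind. For $\mathsf{LFP}$, apply the operator to the disjunction of the bodies of the rules.

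The resulting set is definable, hence admissible, and it is contained in every admissible set satisfying the rules. It satisfies the rules itself, since intersections of sets closed under a monotone operation are closed. Constraints are preserved when $X$ shrinks, which gives (2). Substituting this set into the constraints gives (1). The substitution preserves the polarities of the other set variables, as the induction requires. ∎

Write $\mathbf A\equiv_n\mathbf B$ if the two structures satisfy the same $\Lambda^+$-sentences of rank at most $n$. For a class $\mathcal K$ of finite structures, write $\mathbf A\in_n\mathcal K$ if $\mathbf A\equiv_n\mathbf B$ for some $\mathbf B\in\mathcal K$. When $\mathcal K$ consists of all finite structures, we say that $\mathbf A$ is *$n$-finite*. The *sum* $\mathbf A\oplus\mathbf B$ is the disjoint union, whose admissible sets are the unions of an admissible set of $\mathbf A$ and one of $\mathbf B$.

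**Lemma 3.3.** For each $\varphi(\bar x,\bar y,\bar Z)\in\Lambda^+$ there are finitely many pairs $\alpha_i(\bar x,\bar Z)$, $\beta_i(\bar y,\bar Z)$ in $\Lambda^+$, of rank at most that of $\varphi$, with the following property. Whenever $\bar x$ is assigned in $\mathbf A$ and $\bar y$ in $\mathbf B$,

$$\mathbf A\oplus\mathbf B\models\varphi\iff\text{for some }i,\ \mathbf A\models\alpha_i\text{ and }\mathbf B\models\beta_i,$$

where sets are restricted to the relevant summand. No set variable acquires a free occurrence of a polarity it did not have in $\varphi$. If $\varphi$ is a conjunction of $X$-clauses, the $\alpha_i$ and $\beta_i$ can be chosen to be such conjunctions.

*Proof.* We use induction on $\varphi$. An atom with variables on both sides is false, and any other atom concerns one side. Boolean connectives are handled by distributivity. A quantifier $\exists x$ splits into two cases, and in each it moves to the side of $x$. A quantifier $\exists X$ moves to both sides, since the two halves of $X$ are chosen independently. For $\mathsf{TC}$ and $\mathsf{LFP}$ this step needs the last assertion of the lemma, which we now check.

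Take an $X$-clause. Split it according to the sides on which its quantified variables lie, and in each case replace the body by $\bigvee_i(\alpha_i\land\beta_i)$. We get a conjunction of statements, one for each case and each $i$.

If the quantified variables, if any, all lie in $\mathbf A$, the statement says that $\mathbf A$ satisfies the same clause with body $\alpha_i$, or $\mathbf B\models\lnot\beta_i$. Up to symmetry, the only other case is the two-variable rule with $x$ in $\mathbf A$ and $y$ in $\mathbf B$. There the statement says

$$\mathbf A\models\forall x\lnot(Xx\land\alpha_i)\quad\text{or}\quad\mathbf B\models\forall y(\beta_i\to Xy).$$

So each statement is a disjunction of a clause about $\mathbf A$ and a clause about $\mathbf B$, and distributivity gives the required form. No step raises the rank or changes a polarity. ∎

A *redefinition* replaces the relations of a structure by relations given by quantifier-free formulas without parameters. It may change the signature, but keeps the universe and the admissible sets. Before forming a sum, we tacitly use redefinitions to align the signatures and, when needed, to mark one summand by a unary predicate.

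**Corollary 3.4.**

1. Sums and redefinitions preserve $\equiv_n$.
2. For $\mathbf N$ defined in a Henkin structure, the condition $\mathbf N\in_n\mathcal K$ is expressed by a $\Lambda$-formula in the defining parameters.
3. If $\mathbf M\in_n\mathcal K$ for all $n$ and all nonempty Henkin structures $\mathbf M$ validating $\Gamma$, then $\Lambda+\Gamma$ derives every sentence true in the nonempty members of $\mathcal K$.

*Proof.* Item (1) follows from Lemma 3.3 and substitution. Up to equivalence over general structures, there are finitely many formulas of rank at most $n$ in given free variables. So every union of $\equiv_n$-classes is defined by a sentence, and (2) follows from Lemma 3.2. Item (3) follows from Fact 2.4. ∎

Item (2) allows induction schemes to be applied to the property of being equivalent to a finite structure. This device is due to Doets [8].

## 4 From duplicate parts to finite sums

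Corollary 3.4 handles sums with finitely many summands. A Henkin structure may have infinitely many components, and an arbitrary union of admissible subsets of them need not be admissible. The following theorem deals with this. For $\mathsf{TC}$ and $\mathsf{LFP}$ it requires no finiteness axiom.

**Theorem 4.1.** Let $\mathbf M$ be a Henkin structure, which validates $\mathtt{Fin}$ if $\Lambda=\mathsf{MSO}$. Let $\mathbf N$ be defined in $\mathbf M$. Suppose that an equivalence relation definable in $\mathbf M$ divides $N$ into *parts*, and that each tuple in a relation of $\mathbf N$ lies within one part. Let $\mathcal K$ be a class of finite structures that contains the empty structure and is closed under sums. If $\mathbf N[C]\in_n\mathcal K$ for every part $C$, then $\mathbf N\in_n\mathcal K$.

For $\mathsf{MSO}$ this is immediate. Otherwise $\mathtt{Fin}$ would give a minimal admissible union $U$ of parts with $\mathbf N[U]\notin_n\mathcal K$, and splitting off one part would contradict Corollary 3.4(1). For the rest of the section, $\Lambda$ is $\mathsf{TC}$ or $\mathsf{LFP}$.

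**Definition 4.2.** Fix a finite list of variables. A *position* $(U,g)$ is an admissible union $U$ of parts with an assignment $g$ of these variables in $\mathbf N[U]$. The *$r$-type* of a part $C\subseteq U$ records

- which element variables have their values in $C$, and
- which $\Lambda^+$-formulas of rank at most $r$, in those variables and the set variables, hold in $\mathbf N[C]$ when the sets are restricted to $C$.

Write $(U,g)\approx_r(U',g')$ if, for each $r$-type, the numbers of parts of that type in the two positions are equal or both at least $r$.

Parts of the same type are our duplicates. There are finitely many $r$-types, and the union of the parts of one type in a position is definable in $\mathbf M$. Also, $\approx_{r'}$ refines $\approx_r$ when $r'\ge r$.

**Lemma 4.3.** For every $\varphi\in\Lambda^+$ and every finite list containing its free variables, there is $r\ge1$ such that $(U,g)\approx_r(U',g')$ implies

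$$\mathbf N[U],g\models\varphi\iff\mathbf N[U'],g'\models\varphi.$$

*Proof.* We use induction on $\varphi$. An atom other than $\top,\bot$ holds iff some part contains its arguments and satisfies it, so $r=1$ works. The Boolean cases are clear. In the quantifier cases, assume that the bound variable is not in the list, and let $r$ work for the matrix $\psi$ and the extended list.

For $\exists x\psi$ we use $r+1$. Suppose a witness $a$ lies in the part $C\subseteq U$. Choose a part $C'\subseteq U'$ of the same $(r+1)$-type, and then $a'\in C'$ such that $(C,a)$ and $(C',a')$ have the same $r$-type. The numbers of remaining parts of each $r$-type still agree up to $r$. So the extended positions are $\approx_r$-equivalent.

Now consider $\exists X\psi$. Apply Lemma 3.3 to $\psi$, for every distribution of the element variables between two summands. Let $\psi_1,\dots,\psi_p$ be all the conjunctions of clauses obtained for the left summand. For a part $C$, let $W_j(C)$ be the least admissible set satisfying the rules of $\psi_j$ in $\mathbf N[C]$. If a free element variable of $\psi_j$ has its value outside $C$, put $W_j(C)=\varnothing$ instead. These sets are uniformly definable by Lemma 3.2. So there is $r'\ge pr$ such that the $r'$-type of $C$ determines, for every $j$, the $r$-type of $C$ with $X$ assigned $W_j(C)$.

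Suppose that $(U,g)\approx_{r'}(U',g')$, and that $\exists X\psi$ holds at $(U,g)$ with least witness $W$. We claim that for each part $C\subseteq U$ there is $j$ with

$$W\cap C=W_j(C).$$

Indeed, $\mathbf N[U]=\mathbf N[C]\oplus\mathbf N[U\setminus C]$. So for one of the pairs given by Lemma 3.3, $W\cap C$ satisfies its left formula $\psi_j$ and $W\setminus C$ satisfies its right formula. By Lemma 3.2, $W_j(C)$ is contained in $W\cap C$ and also satisfies $\psi_j$. Hence $W_j(C)\cup(W\setminus C)$ satisfies $\psi$, and the claim follows because $W$ is least. Choose such a $j$ and call it the *index* of $C$.

We give indices to the parts of $U'$, one $r'$-type at a time.

- If the two positions have the same finite number of parts of this type, copy the indices along a bijection.
- Otherwise both have at least $pr$ such parts, so some index $j_0$ occurs at least $r$ times among those in $U$. For each $j\ne j_0$ occurring $m_j$ times among them, give index $j$ to $\min(m_j,r)$ parts of this type in $U'$. Give index $j_0$ to all the others, of which there are at least $r$.

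Let $W'$ be the union of the sets $W_j(C')$, where $C'\subseteq U'$ is a part and $j$ is its index. Within each type, all but finitely many parts have the same index. So $W'$ is definable in $\mathbf M$, with one extra parameter for each exceptional part, and is therefore admissible.

For each combination of an $r'$-type and an index, the numbers of parts agree up to $r$. By the choice of $r'$, we have $(U,g[W/X])\approx_r(U',g'[W'/X])$. So $W'$ is a witness at $(U',g')$. ∎

*Proof of Theorem 4.1.* Choose $r$ that works for all sentences of rank at most $n$; up to equivalence there are finitely many. Let $U$ consist of $r$ parts of each $r$-type, or all of them if there are fewer. Then $\mathbf N\equiv_n\mathbf N[U]$ by Lemma 4.3. As $\mathbf N[U]$ is a finite sum of parts, Corollary 3.4(1) gives $\mathbf N[U]\in_n\mathcal K$. ∎

## 5 Completeness with bounded treewidth

Fix a signature $\tau$, with symbols of any arities, and a number $k$. Two distinct elements are *adjacent* if they occur together in a tuple of some relation. The treewidth of a finite structure is that of this graph. The *neighbours* of a set are the elements outside it that are adjacent to one of its members.

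In a Henkin structure, the *component* of $u$ in an admissible set $U$ is the least admissible set containing $u$ and closed under adjacency within $U$. It is defined by a transitive closure. Since adjacency is symmetric, the admissible closed subsets of $U$ form a field. Hence the components partition $U$, and there are no edges between them.

A *piece* is a component of $M\setminus S$ for some $S$ with $|S|\le k$. We can quantify over pieces by quantifying over at most $k+1$ elements. For a formula $\varphi(Z)$, say that $\varphi$ is *progressive* if the following holds for every piece $C$:

> If there is $v\in C$ such that every component of $C\setminus\{v\}$ is a piece satisfying $\varphi$, then $C$ satisfies $\varphi$.

The scheme $\mathtt{Ind}_k$ says: *if $\varphi$ is progressive, then every component of $M$ satisfies $\varphi$.* The recursion behind it is the one used by Arnborg, Corneil and Proskurowski [1] to recognize graphs of treewidth at most $k$.

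**Theorem 5.1.** Each of $\mathsf{TC}+\mathtt{Ind}_k$, $\mathsf{LFP}+\mathtt{Ind}_k$ and $\mathsf{MSO}+\mathtt{Ind}_k+\mathtt{Fin}$ derives exactly the sentences of its language that are true in all finite $\tau$-structures of treewidth at most $k$.

*Proof of soundness.* Only $\mathtt{Ind}_k$ needs checking. Take a rooted tree decomposition with bags of size at most $k+1$, and let $t_v$ be the highest node whose bag contains $v$. Order the elements so that those with deeper $t_v$ come first. Let $C_v$ be the component of $v$ in $\{u:u\le v\}$.

Let $D$ be the set of those $u$ for which $t_u$ is in the subtree at $t_v$. A neighbour $w$ of $D$ lies in the bag of $t_v$, and $t_w$ is strictly above $t_v$, so $w>v$. Hence $C_v\subseteq D$. Every neighbour $w$ of $C_v$ satisfies $w>v$, so if $w\in D$ then $t_w=t_v$. Thus all neighbours of $C_v$ lie in the bag of $t_v$ and differ from $v$. It follows that $C_v$ is a piece.

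A component of $C_v\setminus\{v\}$, or of $M$, equals $C_u$ for its greatest element $u$. By induction along the order, a progressive formula holds of every $C_v$, and so of every component of $M$. ∎

*Proof of completeness.* For a finite $\tau_j$-structure $A$, form a graph on $A\sqcup\{1,\dots,j\}$. Join any two numbers, and join any two objects, elements or numbers, that occur together in a true atomic fact. For $j\le k+1$, let $\mathcal K_j$ consist of those $A$ for which this graph has treewidth at most $k$.

Every clique lies in a bag of any tree decomposition, so gluing graphs along a clique preserves the bound. Hence $\mathcal K_j$ is closed under sums, and it contains the empty structure. The intended class is $\mathcal K_0$.

Let $\mathbf M$ be a Henkin structure validating the axioms, and fix $n$. By Corollary 3.4(2), there is a formula $\varphi(Z)$ saying:

> For some $j\le k$ and some enumeration $s_1,\dots,s_j$, without repetitions, of the neighbours of $Z$, we have $\mathbf M[Z|\bar s]\in_n\mathcal K_j$.

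We show that $\varphi$ is progressive. Let $C$ be a piece with neighbours $s_1,\dots,s_j$, so that $j\le k$. Let $v\in C$, and suppose that every component $C'$ of $C\setminus\{v\}$ satisfies $\varphi$, with an enumeration $\bar s'$ of length $j'$.

The members of $\bar s'$ occur in $\bar sv$. So $\mathbf M[C'|\bar sv]$ arises from $\mathbf M[C'|\bar s']$ by renaming relations and adding empty ones. This redefinition sends $\mathcal K_{j'}$ into $\mathcal K_{j+1}$, since on graphs it glues on a clique of size $j+1\le k+1$. Thus $\mathbf M[C'|\bar sv]\in_n\mathcal K_{j+1}$ for every $C'$. Theorem 4.1, with these components as parts, gives

$$\mathbf M[C\setminus\{v\}\,|\,\bar sv]\equiv_n A\quad\text{for some }A\in\mathcal K_{j+1}.$$

Now $\mathbf M[C|\bar s]$ is a redefinition of $\mathbf M[C\setminus\{v\}|\bar sv]\oplus\mathbf M[\{v\}|\bar s]$, in which the number $j+1$ is read as the new element. Apply the same operation with $A$ as the left summand. The graph of the result is a subgraph of the graph of $A$, with $v$ in place of $j+1$. So $\mathbf M[C|\bar s]\in_n\mathcal K_j$, and $\varphi$ is progressive.

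By $\mathtt{Ind}_k$, every component $C$ of $M$ satisfies $\varphi$. It has no neighbours, so $\mathbf M[C]\in_n\mathcal K_0$. Theorem 4.1 gives $\mathbf M\in_n\mathcal K_0$, and Corollary 3.4(3) finishes the proof. ∎

The extra scheme for $\mathsf{MSO}$ cannot be omitted. The example is the familiar failure of choice for pairs.

**Proposition 5.2.** For $k\ge1$ and one binary symbol, $\mathsf{MSO}+\mathtt{Ind}_k$ is incomplete for the finite structures of treewidth at most $k$.

*Proof.* Take an infinite perfect matching, with the finite and cofinite sets admissible. Any finitely many parameters are preserved by the automorphisms that fix pointwise a suitable finite union of edges. These automorphisms act transitively on the remaining vertices. So every definable set is finite or cofinite, and the structure is Henkin.

Singletons and edges are pieces. A progressive formula holds first of the singletons and then of the edges, so $\mathtt{Ind}_k$ is valid. But no admissible set contains exactly one end of every edge, while every finite perfect matching has such a set. ∎

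## 6 General completeness with bounded clique-width

In this section all relation symbols are unary or binary. Let $e(u,v)$ record the truth values of $Ruv$ and $Rvu$ for all binary $R$. Let $E$ be the set of possible records, and put $q=|E|$. Note that $e(u,v)$ determines $e(v,u)$.

**Definition 6.1.** Elements $u,u'$ are *duplicates over* $X$ if $e(u,v)=e(u',v)$ for all $v\in X$. The *diversity* $\delta(X)$ is the number of classes into which this relation divides $M\setminus X$.

Suppose that $\delta(X)$ is finite, and let $S$ contain one member of each class. Then for every $Y$,

$$\delta(M\setminus X)\le q^{\delta(X)},\qquad \delta(X\cap Y)\le|S\cap Y|+\delta(Y).\tag{1}$$

The first inequality holds because the records between $u\in X$ and $S$ determine those between $u$ and $M\setminus X$. For the second, every element outside $X\cap Y$ is a duplicate over $X\cap Y$ either of a member of $S\cap Y$ or of an element outside $Y$. In particular, the sets of finite diversity form a field, and it contains the singletons.

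We need only one property of clique-width [4]. If a finite structure has clique-width at most $k$, then its elements are the leaves of a rooted binary tree in which the set $Y$ of leaves below any node satisfies $\delta(M\setminus Y)\le k$. This is the tree of a $k$-expression: elements that share a label are treated alike from then on.

**Definition 6.2.** A *$c$-template* consists of a tuple $\bar s\in M^c$ and a function $f:E^c\times E^c\to E$. It gives each element the *label* $\ell(u)=(e(u,s_1),\dots,e(u,s_c))$, and it determines arrows by

$$u\rightsquigarrow v\iff e(u,v)\ne f(\ell(u),\ell(v)).$$

A set is *closed* if no arrow leaves it. We say that $v$ is *reachable* from $u$ if it lies in every admissible closed set containing $u$. The classes of mutual reachability are the *blocks* of the template.

With $d=q^c$, the sentence $\mathtt{Cut}_c$ says:

> For every set $S$ of $3(d+1)$ elements, there are a $c$-template and a subset $S'\subseteq S$ with $d+1\le|S'|\le2(d+1)$ such that no member of $S\setminus S'$ is reachable from a member of $S'$.

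There are finitely many choices of $f$ and $S'$, so $\mathtt{Cut}_c$ is a sentence of $\mathsf{TC}$. It mentions only the binary symbols. Describing a cut by representatives of its two sides and a derived graph is an idea of Grohe and Neuen [12]; a version with directed reachability appears in [2]. Our use of balanced cuts to lower diversity follows the approximation algorithm of Oum and Seymour [13].

**Theorem 6.3.** Let $\theta$ be a $\Lambda$-sentence whose finite models have clique-width at most $k$, and let $c=k+q^k$. Then $\Lambda+\mathtt{Fin}+\mathtt{Cut}_c+\theta$ derives exactly the $\Lambda$-sentences true in all finite models of $\theta$.

The plan is to split a Henkin structure along cuts of low diversity. In $\mathsf{TC}$ and $\mathsf{LFP}$ the sets of low diversity need not form a definable family, so we cannot apply $\mathtt{Fin}$ to them. The blocks of templates of a fixed size do form finitely many definable families. We therefore show how to rebuild a closed set from its blocks, using Theorem 4.1, and then take a minimal counterexample among blocks.

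**Lemma 6.4.** Let $Y$ be a subset of a nonempty structure.

1. If $Y$ is closed for a $c$-template, then $\delta(Y)\le q^c$ and $\delta(M\setminus Y)\le q^c$.
2. If $\delta(Y)+\delta(M\setminus Y)\le c$, then $Y$ is closed for some $c$-template.

Moreover, finite structures of clique-width at most $k$ satisfy $\mathtt{Cut}_c$ for $c=k+q^k$.

*Proof.* If $Y$ is closed, then $e(u,v)=f(\ell(u),\ell(v))$ for $u\in Y$ and $v\notin Y$. This gives item 1.

For item 2, let $\bar s$ contain representatives of the duplicate classes on both sides. Two elements on the same side with the same label are then duplicates over the other side. So for $u\in Y$ and $v\notin Y$, the record $e(u,v)$ depends only on the two labels, and we choose $f$ accordingly.

For the last assertion, fix $S$. Descend the binary tree from its root, always moving to a child with the most members of $S$. Stop at the first node whose leaf set $Y$ has at most $2(d+1)$ of them. It has at least $d+1$. By (1) and item 2, $Y$ is closed for a $c$-template, so $S'=S\cap Y$ works. ∎

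Now fix $n$ and a nonempty Henkin structure $\mathbf M$ validating $\mathtt{Fin}$. An admissible set $X$ is *good over* a tuple $\bar t$ outside $X$ if $\mathbf M[X|\bar t]$ is $n$-finite. It is *good* if it is good over every such tuple, including the empty one.

If $X$ is good over a tuple representing all duplicate classes of $M\setminus X$, then it is good, by redefinition. So for each $m$, a single $\Lambda$-formula expresses goodness for sets of diversity at most $m$.

**Lemma 6.5.** The union of two disjoint good sets of finite diversity is good.

*Proof.* Let the sets be $X$ and $Y$, and let $\bar t$ lie outside both. Choose $\bar a$ in $X$ representing its duplicate classes over $Y$, and $\bar b$ in $Y$ representing its duplicate classes over $X$. For $u\in X$ and $v\in Y$, the record $e(u,v)$ is determined by the records between $u$ and $\bar b$ and those between $v$ and $\bar a$. So $\mathbf M[X\cup Y|\bar t]$ is a redefinition of $\mathbf M[X|\bar t\bar b]\oplus\mathbf M[Y|\bar t\bar a]$. ∎

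For a block $Z$, let $Z^\downarrow$ be the set of elements outside $Z$ that are reachable from it. Both $Z^\downarrow$ and $Z\cup Z^\downarrow$ are admissible and closed. By (1) and Lemma 6.4, a block of a $c$-template therefore has diversity at most $2q^c$. Every admissible closed set is a union of blocks.

**Lemma 6.6.** Fix a template $(\bar s,f)$. If $Y$ is admissible and closed, and every block contained in $Y$ is good, then $Y$ is good.

*Proof.* Call the set of labels occurring in a block its *colour*. We proceed in three steps.

*Step 1. For blocks $Z$ of a fixed colour, the sets $Z^\downarrow$ form a chain.*

Let $Z\ne Z'$ have the same colour. By symmetry, assume that $Z$ is not reachable from $Z'$. Suppose that $u\in Z'$, $v\notin Z'$ and $u\rightsquigarrow v$. Neither $Z$ nor $Z'$ is reachable from $v$. Choose $u_0\in Z$ with $\ell(u_0)=\ell(u)$. There is no arrow from $v$ to $u$ or to $u_0$, so

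$$e(v,u)=f(\ell(v),\ell(u))=e(v,u_0).$$

Hence $e(u_0,v)=e(u,v)$, which gives $u_0\rightsquigarrow v$ and $v\in Z^\downarrow$. Thus the admissible set $Z'\cup Z^\downarrow$ is closed, and $Z'^\downarrow\subseteq Z^\downarrow$.

*Step 2. Let $\bar t$ contain $\bar s$, and let $U$ be an admissible union of good blocks that is disjoint from $\bar t$. Then $U$ is good over $\bar t$.*

First note the following, which holds because labels can be read from the unary predicates for $\bar t$.

> $(*)$ If disjoint sets $A,B$ are good over $\bar t$ and there is no arrow from $A$ to $B$, then $A\cup B$ is good over $\bar t$.

Indeed, $f$ then gives all records between $A$ and $B$, so $\mathbf M[A\cup B|\bar t]$ is a redefinition of the sum.

We use induction on the number of colours in $U$. The empty set is good. Otherwise fix a colour $\gamma$ occurring in $U$. Consider the family consisting of $U$ and the sets $U\cap Z^\downarrow$, for $\gamma$-blocks $Z\subseteq U$. Suppose that some member is not good over $\bar t$, and use $\mathtt{Fin}$ to choose a minimal such member $I$. By the induction hypothesis, $I$ contains a $\gamma$-block.

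By $\mathtt{Fin}$ and Step 1, there is a greatest set $J=U\cap Z^\downarrow$ with $Z\subseteq I$ a $\gamma$-block. Since $I$ is the intersection of $U$ with an admissible closed set, $J\subseteq I$. The inclusion is strict because $J$ omits $Z$. So $J$ is good over $\bar t$.

Let $T$ be the union of the $\gamma$-blocks in $I\setminus J$, and put $V=I\setminus(J\cup T)$. The set $V$ has no $\gamma$-block, so it is good over $\bar t$ by induction. By the choice of $J$, an arrow that leaves a block of $T$ and ends in $U$ must end in $J$. Thus there are no arrows from $T$ to $V$, and none between distinct blocks of $T$.

Redefine $\mathbf M[T|\bar t]$ by letting each binary $R$ hold of $(u,v)$ iff its old truth value differs from the one predicted by $f(\ell(u),\ell(v))$. This redefinition is its own inverse. In the new structure no relation joins distinct blocks, and each block is $n$-finite. By Theorem 4.1 the new structure is $n$-finite, so $T$ is good over $\bar t$.

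Apply $(*)$ to $T$ and $V$, and then to $J$ and $T\cup V$. It follows that $I$ is good over $\bar t$, a contradiction.

*Step 3.* Remove from $Y$ the finitely many blocks that meet $\bar s$, and call the remainder $U$. For every $\bar t$ outside $U$, Step 2 shows that $U$ is good over $\bar t\bar s$, and hence over $\bar t$. So $U$ is good. Both $U$ and the removed blocks have finite diversity, so Lemma 6.5 allows us to put the blocks back. ∎

**Lemma 6.7.** A Henkin structure validating $\mathtt{Fin}$ and $\mathtt{Cut}_c$ is $n$-finite for every $n$.

*Proof.* We may assume that it is nonempty. Put $d=q^c$, $m=3(d+1)$ and $c'=m+q^m$. We show that every block of every $c'$-template is good. These blocks form finitely many definable families and have bounded diversity. So if some of them are not good, $\mathtt{Fin}$ provides a minimal such block $X$.

We claim that every admissible $X'\subsetneq X$ of finite diversity is good. The proof is an ordinary induction on $\delta(X')$.

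Suppose that $\delta(X')<m$. By (1) and Lemma 6.4, $X'$ is closed for a $c'$-template. Its blocks are proper subsets of $X$, so they are good, and Lemma 6.6 applies.

Suppose that $\delta(X')\ge m$. Choose a set $S$ of representatives for the duplicate classes outside $X'$, and apply $\mathtt{Cut}_c$ to $m$ of them. Let $Y$ be the set reachable from the resulting $S'$. It is admissible and closed, and each of $Y$ and $M\setminus Y$ omits at least $d+1$ members of $S$. By (1) and Lemma 6.4, both $X'\cap Y$ and $X'\setminus Y$ have diversity at most

$$\delta(X')-(d+1)+d<\delta(X').$$

They are good by induction, so $X'$ is good by Lemma 6.5. This proves the claim.

For $v\in X$, the sets $X\setminus\{v\}$ and $\{v\}$ are now both good. By Lemma 6.5 so is $X$, a contradiction. Hence all blocks of $c'$-templates are good. Since $M$ is closed for any template, it is good by Lemma 6.6. ∎

*Proof of Theorem 6.3.* Soundness follows from Lemma 6.4. By Lemma 6.7, a Henkin structure validating the axioms is $n$-equivalent to a finite structure for every $n$. For large $n$, that structure satisfies $\theta$. Now apply Corollary 3.4(3). ∎

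We next remove the axiom about cuts. Call $\theta$ *hereditary* if its finite models are closed under nonempty induced substructures. Write $\theta^X$ for the relativization of $\theta$ to $X$, and $\theta^{\mathrm h}$ for the formula $\exists x\,Xx\to\theta^X$. We use the following rule, in which $x$ is not free in $\psi$. It preserves validity in every finite structure.

> $\mathtt{Add}$: from $\psi(\varnothing)$ and $\psi(X)\to\psi(X\cup\{x\})$, infer $\psi[\chi/X]$.

**Theorem 6.8.** Let $\theta$ be a hereditary $\Lambda$-sentence whose finite models have bounded clique-width. Then $\Lambda+\mathtt{Fin}+\theta^{\mathrm h}$, with the rule $\mathtt{Add}$, derives exactly the sentences true in these models. For $\mathsf{MSO}$ the rule is redundant.

*Proof.* Soundness is clear. Take $c$ as in Theorem 6.3. It suffices to derive $\mathtt{Cut}_c$. Let $\psi(X)$ be its relativization to $X$. The formula $\psi(\varnothing)$ holds vacuously.

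Let $\mathbf M$ be a Henkin structure validating $\mathtt{Fin}$ and $\theta^{\mathrm h}$. Suppose that $\psi(X)$ holds and $v\notin X$. The structure $\mathbf M[X|v]$ has the same binary relations as $\mathbf M[X]$, so it validates $\mathtt{Fin}$ and $\mathtt{Cut}_c$. By Lemma 6.7 it is $n$-finite for all $n$. The same then holds for $\mathbf M[X\cup\{v\}]$, which is a redefinition of $\mathbf M[X|v]\oplus\mathbf M[\{v\}]$.

Now $\mathbf M[X\cup\{v\}]$ satisfies $\theta$. For large $n$, an $n$-equivalent finite structure also satisfies $\theta$, and therefore $\mathtt{Cut}_c$. So $\psi(X\cup\{v\})$ holds.

By Fact 2.4 both premises of $\mathtt{Add}$ are derivable, and the rule yields $\mathtt{Cut}_c$. In $\mathsf{MSO}$, the premises exclude a minimal set failing $\psi$, so $\mathtt{Fin}$ already gives the conclusion. ∎

When $\theta$ is a universal first-order sentence, it implies $\theta^{\mathrm h}$. For instance, the $\mathsf{MSO}$ theory of finite cographs is axiomatized by $\mathtt{Fin}$ and the sentence "this is a simple graph with no induced path on four vertices". Excluded minors give another special case.

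**Corollary 6.9.** Let $\mathcal H$ be a finite set of graphs, and let $\theta$ say, in the usual way with connected branch sets, that the structure is a simple graph with no minor in $\mathcal H$. If $\mathcal H$ contains a planar graph, then $\mathsf{MSO}+\mathtt{Fin}+\theta$ is complete for the finite models of $\theta$. Otherwise their theory is not recursively enumerable.

*Proof.* Branch sets in an induced subgraph are branch sets in the whole graph, so $\theta$ implies $\theta^{\mathrm h}$ in Henkin structures. Excluding a planar minor bounds the treewidth [15], and hence the clique-width [4]. So Theorem 6.8 applies.

If $\mathcal H$ has no planar member, the models include the definable class of all finite planar graphs, whose $\mathsf{MSO}$ theory is undecidable [16]. The complement of the theory of a definable class of finite structures is recursively enumerable. So an undecidable theory of this kind is not recursively enumerable. ∎

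Finally, let $\mathsf{C_2MSO}$ be $\mathsf{MSO}$ with atoms $\mathrm{Even}(X)$. Its calculus is two-sorted first-order logic with extensionality, comprehension and two parity laws: singletons are not even, and the union of two disjoint sets is even iff both or neither of them is even. General structures now carry a predicate on admissible sets obeying these laws. In a finite structure it is necessarily true parity.

Theorems 6.3 and 6.8 hold for this logic by the proofs given for $\mathsf{MSO}$. Fact 2.4 becomes first-order completeness. Parity in a sum is defined by the second law, which also supplies the one new atomic case of Lemma 3.3; the assertions there about polarities and clauses are not used for $\mathsf{MSO}$. Theorem 4.1 again follows directly from $\mathtt{Fin}$.

**Corollary 6.10.** Let $\theta$ be a hereditary $\mathsf{C_2MSO}$-sentence whose models are simple graphs. The following are equivalent.

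1. $\mathsf{C_2MSO}+\mathtt{Fin}+\theta^{\mathrm h}$ is complete for the finite models of $\theta$.
2. The $\mathsf{C_2MSO}$ theory of these models is recursively enumerable.
3. These models have bounded clique-width.

*Proof.* The calculus is sound and effective, so (1) implies (2). As in Corollary 6.9, (2) makes the theory decidable. Courcelle and Oum [5] proved that a class of finite graphs with a decidable $\mathsf{C_2MSO}$ theory has bounded clique-width, which gives (3). Theorem 6.8 shows that (3) implies (1). ∎

Without heredity, $\mathtt{Cut}_c$ cannot simply be dropped from Theorem 6.3. A sentence with no finite models meets every width bound vacuously. If $\Lambda+\mathtt{Fin}+\theta$ were complete for all such $\theta$, then $\Lambda+\mathtt{Fin}$ would refute exactly the sentences with no finite models, contrary to Trakhtenbrot's theorem.

## 7 Conclusion

Several questions remain. For $\mathsf{TC}$ and $\mathsf{LFP}$, the proof of Theorem 6.8 applies the rule $\mathtt{Add}$ once. We do not know whether it can be avoided when $\theta$ is a universal first-order sentence.

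Our results on clique-width also concern only binary signatures and definable classes. For higher arities one would have to count duplicate tuples and find a replacement for the second inequality in (1). For the class of all finite graphs of clique-width at most $k$, one would like a scheme in $\mathsf{TC}$ that plays the role of $\mathtt{Ind}_k$.

Lastly, all our decompositions are defined by reachability, so the proofs say nothing about first-order axioms. It would be interesting to find natural schemes for the first-order theory of the finite structures of treewidth at most $k$.
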